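# Short proofs of two theorems on nested punctual Hilbert schemes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasola, Graffeo, Lewański and Ricolfi computed the motives of the punctual nested Hilbert schemes $S_p^{[2,n]}$ and $S_p^{[3,n]}$. They also proved that the Euler characteristic series of flags with fixed gaps is Euler's product times a rational function, with an explicit denominator and degree bound. We give short, self-contained proofs of both theorems. The motivic theorem reduces to solving one linear equation, and the rationality theorem to summing geometric series. A separate argument lowers their degree bound from $\frac54K^2-2K+1$ to the optimal $\binom K2$.

## 1. Introduction

Let $(S,p)$ be a smooth pointed complex surface, with completed local ring $R=\mathbb C[[x,y]]$ and maximal ideal $\mathfrak m$. The punctual nested Hilbert scheme $S_p^{[n_0,\dots,n_s]}$ parametrises flags of ideals $I_0\supset\dots\supset I_s$ of $R$ with $\dim R/I_j=n_j$. Only its reduced structure matters here. We regard it as a closed subvariety of a product of Grassmannians of $R/\mathfrak m^{N}$, for $N\ge n_s$.

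Let $\mathbb L=[\mathbb A^1]\in K_0(\mathrm{Var}_{\mathbb C})$, and put
$$H(t)=\sum_{n\ge0}[S_p^{[n]}]t^n,\qquad H_i(t)=\sum_{n\ge i}[S_p^{[i,n]}]t^n .$$
For $s\ge 1$ and $\mathbf k=(k_1,\dots,k_s)\in\mathbb Z_{\ge0}^s$ with sum $K$, put
$$F_{\mathbf k}(q)=\sum_{n\ge0}\chi\big(S_p^{[n,\,n+k_1,\,n+k_1+k_2,\,\dots,\,n+K]}\big)q^n,\qquad Z(q)=\prod_{j\ge1}\frac1{1-q^j}.$$

The paper [FGLR] has two independent main theorems, and we prove both. Its higher-rank results are formal consequences of the second (see §5).

**Theorem A** ([FGLR, Theorem A]). *We have*
$$H_2(t)=[\mathbb P^1]H(t)+[\mathbb P^1]\frac{t(\mathbb L-1)-1}{1-\mathbb Lt},\qquad 
H_3(t)=[\mathbb P^2]H(t)-\frac{h(t)}{(1-\mathbb Lt)(1-\mathbb L^2t^2)},$$
*where*
$$h(t)=[\mathbb P^2]-(\mathbb L^3-1)t-(\mathbb L^3-1)[\mathbb P^1]t^2+\mathbb L^2(\mathbb L^3-1)t^3-\mathbb L^2t^4 .$$

**Theorem B** ([FGLR, Theorem B]). *For every $\mathbf k$,*
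$$\frac{F_{\mathbf k}(q)}{Z(q)}=\frac{P_{\mathbf k}(q)}{\prod_{j=1}^K(1-q^j)},$$
*where $P_{\mathbf k}\in\mathbb Z[q]$ has degree at most $\frac54K^2-2K+1$.*

### Previous work

The product formula for $H(t)$ is due to Ellingsrud–Strømme [ES] and Göttsche [Gö]. The only earlier proof of Theorem A that I know is [FGLR, §§2–5]. It uses Hilbert–Samuel strata, the Briançon–Iarrobino theorem, apolarity and tangent spaces to Białynicki-Birula cells.

The proof of Theorem B in [FGLR, §§6–8] attaches to each skew diagram a differential operator in infinitely many variables. It evaluates these operators by alternating sums and passes to longer flags using reverse plane partitions.

In the language of chains of partitions, the rationality statement is older. It is the subject of a thirty-page paper by Butler [Bu], and Stanley [St2] gave a closed formula for $\mathbf k=(1,\dots,1)$. I claim no novelty for rationality or for the denominator. I was not able to consult the text of [Bu], so the comparisons of methods and bounds below are with [FGLR].

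### What is new

1. **A three-step proof of Theorem B (§2).** We fix the number of boxes added to each row, rather than the skew shape that they form. The constraints on the smallest partition then become independent, and $Z(q)$ factors out at once. Disconnected shapes and long flags need no separate treatment. The proof gives a positive formula for $F_{\mathbf k}/Z$ and the bound $\deg P_{\mathbf k}\le K^2-K$.

2. **An elementary proof of Theorem A (§3).** We project to the smaller subscheme rather than the larger one. The fibres are then computed by one lemma of linear algebra. None of the tools listed above is needed, nor is the formula for $H(t)$.

3. **The optimal degree bound (§4).** This is not used in the proofs of Theorems A and B.

**Theorem B⁺.** *We have $\deg P_{\mathbf k}\le\binom K2$. For every $K$, equality holds for some $\mathbf k$ with sum $K$.*

The proofs of Theorems A and B use two general facts.

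- If a torus $T$ acts on a complex variety $X$, then $\chi(X)=\chi(X^T)$.
- In $K_0(\mathrm{Var}_{\mathbb C})$, bijective morphisms preserve classes, and classes multiply in Zariski locally trivial fibrations.

The degree of a rational function is the degree of its numerator minus that of its denominator, with $\deg 0=-\infty$. Thus $\deg(f+g)\le\max(\deg f,\deg g)$.

## 2. Proof of Theorem B

The case $K=0$ is trivial, so let $K\ge1$. The ideals fixed by $(\mathbb C^*)^2$ are the monomial ideals. Hence $F_{\mathbf k}$ is the sum of $q^{|\lambda|}$ over all chains of partitions
$$\lambda\subset\lambda^1\subset\dots\subset\lambda^s,\qquad |\lambda^h|-|\lambda|=k_1+\dots+k_h .$$
We number the rows of a partition $0,1,2,\dots$.

### Step 1. Factoring out $Z$

A *letter* is an integer vector $u=(u^1,\dots,u^s)$ with $0\le u^1\le\dots\le u^s$. Its *size* is $|u|=u^s$. A *word* is a sequence $w=(w_0,w_1,\dots)$ of letters, almost all zero. We set $w_{-1}=0$. Let $W$ be the set of words whose letters sum to $(k_1,k_1+k_2,\dots,K)$.

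Define the *rises* and the *weight* of a word by
$$\delta_i=\max\big(0,\;w_i^1-w_{i-1}^1,\;\dots,\;w_i^s-w_{i-1}^s\big),\qquad \omega(w)=\sum_{i\ge 0} i\,\delta_i .$$
Clearly
$$0\le\delta_i\le|w_i|,\qquad\text{and}\qquad \delta_i=|w_i|\ \text{ if } w_{i-1}=0. \tag{1}$$

A chain is determined by $\lambda$ and the word $w\in W$ given by $w_i^h=\lambda^h_i-\lambda_i$. Conversely, fix $w\in W$. A finitely supported integer sequence $\lambda$ gives a chain exactly when $\lambda,\lambda+w^1,\dots,\lambda+w^s$ are all weakly decreasing, that is, when
$$\lambda_{i-1}-\lambda_i\ge\delta_i\qquad\text{for all } i\ge1 .$$
These differences can be chosen independently, and $|\lambda|=\sum_{i\ge1} i(\lambda_{i-1}-\lambda_i)$. So the chains with word $w$ contribute
$$\prod_{i\ge1}\frac{q^{i\delta_i}}{1-q^i}=q^{\omega(w)}Z(q).$$
Therefore
$$\frac{F_{\mathbf k}}{Z}=\sum_{w\in W}q^{\omega(w)}. \tag{2}$$

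### Step 2. The denominator

Call $i$ a *start* of $w$ if $w_{i-1}=0\ne w_i$, and put $\sigma_i=\delta_i+\delta_{i+1}+\cdots$. By (1), the rise at each start is positive, and all the rises together sum to at most $K$. So the numbers $\sigma_i$ at the starts are **distinct elements of $\{1,\dots,K\}$**.

Call $w$ *reduced* if $w_0\neq0$ and no two consecutive zeros occur before its last nonzero letter. There are finitely many reduced words in $W$. Every word in $W$ arises in exactly one way from a reduced word by inserting some number of zeros immediately before each start.

Inserting one zero before the start $i$ shifts the rises $\delta_i,\delta_{i+1},\dots$ one place to the right without changing their values. It therefore adds $\sigma_i$ to the weight. Summing geometric series in (2) gives
$$\boxed{\ \frac{F_{\mathbf k}}{Z}=\sum_{\substack{w\in W\\ \text{reduced}}}\ \frac{q^{\omega(w)}}{\prod_{i\text{ a start of }w}(1-q^{\sigma_i})}\ } \tag{3}$$
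Each denominator divides $\prod_{j=1}^K(1-q^j)$, so $P_{\mathbf k}\in\mathbb Z[q]$.

### Step 3. The degree

Let a reduced word have its nonzero letters in positions $i_1<\dots<i_r$. There are $i_j-j+1$ zeros among $w_0,\dots,w_{i_j}$, hence $i_j-j+2$ starts up to and including $i_j$. So its term in (3) has degree
$$\omega(w)-\sum_{i\text{ a start}}\sigma_i=\sum_{j=1}^r(j-2)\delta_{i_j}=-\delta_0+\sum_{j=3}^r\sigma_{i_j}.$$
By (1), we have $\delta_0\ge1$ and $\sigma_{i_j}\le K-(j-1)$, since the first $j-1$ nonzero letters have total size at least $j-1$. The degree is thus at most $\binom{K-1}2-1$. It follows that
$$\deg P_{\mathbf k}\le\binom{K+1}2+\binom{K-1}2-1=K^2-K=\Big(\tfrac54K^2-2K+1\Big)-\Big(\tfrac K2-1\Big)^2 .$$
This proves Theorem B. ∎

**Example.** For $\mathbf k=(2)$ the reduced words are $2$, $11$ and $101$. Formula (3) reads
$$\frac{F_{(2)}}Z=\frac1{1-q^2}+\frac1{1-q}+\frac{q^2}{(1-q^2)(1-q)}=\frac{2-q}{(1-q)(1-q^2)}.$$

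Step 1 is an instance of the classical device of subtracting forced differences, as in MacMahon's work on the major index and Stanley's theory of $P$-partitions [St1].

## 3. Proof of Theorem A

Stratify $S_p^{[n]}$ by the length of the intersection with the line $y=0$:
$$X_{n,m}=\{I\in S_p^{[n]} : I+(y)=(x^m,y)\}.$$
These sets are locally closed, because $m$ is the corank of multiplication by $y$ on $R/I$. Let $\pi(n,m)$ be the number of partitions of $n$ with largest part $m$, where $\pi(0,0)=1$.

The following count is implicit in the cell decompositions of [Br] and [ES]. We prove it directly, using the classical residual ideal $(I:y)=\{f: yf\in I\}$.

**Lemma.** *We have $[X_{n,m}]=\pi(n,m)\,\mathbb L^{n-m}$. Equivalently,*
$$\sum_n[X_{n,m}]t^n=\frac{t^m}{\prod_{j=1}^m(1-\mathbb L^jt^j)}.$$

*Proof.* If $m=0$ then $I=R$, and the claim is clear. Let $m\ge1$, and use induction on $n$.

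Given $I\in X_{n,m}$, put $J=(I:y)\supset I$. The exact sequence
$$0\to R/J\xrightarrow{\ y\ }R/I\to R/(I+(y))\to0$$
shows that $J\in X_{n-m,m'}$ for some $m'\le m$. We have $I\cap(y)=yJ$, and the image of $I$ in $R/(y)$ is generated by $x^m$. Hence
$$I=yJ+(x^m-yg) \tag{4}$$
for a unique $g\in R/J$. Since $I\subset J$, this element satisfies the linear equation
$$yg=x^m\quad\text{in }R/J. \tag{5}$$

Conversely, take $J\in X_{n-m,m'}$ with $m'\le m$ and a solution $g$ of (5), and define $I$ by (4). Then $I+(y)=(x^m,y)$. The element $x^m-yg$ lies in $J$ and is not divisible by $y$, so any multiple of it that is divisible by $y$ lies in $yJ$. Thus $(I:y)=J$, and the exact sequence gives $I\in X_{n,m}$.

Over $X_{n-m,m'}$, multiplication by $y$ is an endomorphism of constant corank $m'$ of the vector bundle with fibres $R/J$. Its image contains $x^m$, because $m\ge m'$. So the pairs $(J,g)$ satisfying (5) form a Zariski locally trivial $\mathbb A^{m'}$-bundle over $X_{n-m,m'}$. The ideals (4) have constant colength and algebraically varying generators, so the bijection $(J,g)\mapsto I$ is a morphism. By induction,
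$$[X_{n,m}]=\sum_{m'\le m}\mathbb L^{m'}[X_{n-m,m'}]=\mathbb L^{n-m}\sum_{m'\le m}\pi(n-m,m')=\pi(n,m)\,\mathbb L^{n-m}.\qquad∎$$

### Curvilinear ideals

An ideal of colength $i\ge2$ is *curvilinear* if it is not contained in $\mathfrak m^2$. By the implicit function theorem, it can be written uniquely in one of the forms
$$(y-c_1x-\dots-c_{i-1}x^{i-1},\ x^i)\qquad\text{or}\qquad(x-c_2y^2-\dots-c_{i-1}y^{i-1},\ y^i).$$
So the curvilinear ideals are parametrised by $\mathbb A^{i-1}\sqcup\mathbb A^{i-2}$, which has class $[\mathbb P^1]\mathbb L^{i-2}$.

Each of them is the image of $(y,x^i)$ under the evident change of coordinates $\alpha_c$, which depends algebraically on the parameters $c$. Also, $I\subset(y,x^i)$ exactly when $I\in X_{n,m}$ for some $m\ge i$. Hence $(c,I)\mapsto\big(\alpha_c(y,x^i)\supset\alpha_c I\big)$ is a bijective morphism
$$(\mathbb A^{i-1}\sqcup\mathbb A^{i-2})\times\bigcup_{m\ge i}X_{n,m}\ \longrightarrow\ \{(I_0\supset I_1)\in S_p^{[i,n]}: I_0\text{ is curvilinear}\}.$$
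By the Lemma, the classes of these loci have generating series
$$[\mathbb P^1]\,\mathbb L^{i-2}\left(H(t)-\sum_{m=0}^{i-1}\frac{t^m}{\prod_{j=1}^m(1-\mathbb L^jt^j)}\right). \tag{6}$$
Put $E=1+(1-\mathbb L)t$. The terms $m=0,1$ of the sum add up to $E/(1-\mathbb Lt)$.

### The case $i=2$

Every ideal of colength $2$ is curvilinear. So (6) gives
$$H_2(t)=[\mathbb P^1]\Big(H(t)-\frac E{1-\mathbb Lt}\Big),$$
which is the first identity of Theorem A.

### The case $i=3$

The only non-curvilinear ideal of colength $3$ is $\mathfrak m^2$. The ideals contained in it are all the ideals except $R$, $\mathfrak m$ and the curvilinear ones. Their generating series is
$$H(t)-1-t-\frac{[\mathbb P^1]t^2}{1-\mathbb Lt}=H(t)-\frac{E+t^2}{1-\mathbb Lt}.$$
Add (6) for $i=3$, and use $1+\mathbb L[\mathbb P^1]=[\mathbb P^2]$:
$$H_3(t)=[\mathbb P^2]H(t)-\frac{[\mathbb P^2]E+t^2}{1-\mathbb Lt}-\frac{\mathbb L[\mathbb P^1]t^2}{(1-\mathbb Lt)(1-\mathbb L^2t^2)} .$$
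Over the common denominator, the numerator being subtracted is
$$[\mathbb P^2]\Big(1+(1-\mathbb L)t+(1-\mathbb L^2)t^2-\mathbb L^2(1-\mathbb L)t^3\Big)-\mathbb L^2t^4 .$$
This equals $h(t)$, because $[\mathbb P^2](1-\mathbb L)=1-\mathbb L^3$. This proves Theorem A. ∎

**Remarks.**

1. For $i=2,3$ and $n\ge i$, the proof shows that $[S_p^{[i,n]}]$ is a polynomial in $\mathbb L$ with leading term $\pi(n,i)\mathbb L^{n-1}$. This recovers the numbers of top-dimensional components, namely $\pi(n,2)=\lfloor n/2\rfloor$ from [BE] and $\pi(n,3)=\lfloor(n^2+4)/12\rfloor$ from [FGLR].

2. Extracting coefficients gives, for $n\ge3$,
$$[S_p^{[3,n]}]=[\mathbb P^2][S_p^{[n]}]-[\mathbb P^1]\mathbb L^{n-2}\big(\mathbb L^2+\lfloor n/2\rfloor\mathbb L+1\big).$$
The coefficient formula displayed in [FGLR, Theorem 5.1] differs from this and appears to be misprinted. The series in their Theorem A is correct as stated.

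## 4. The optimal degree bound

### The upper bound in Theorem B⁺

Since $\binom{K+1}2-K=\binom K2$, we must show that $\deg(F_{\mathbf k}/Z)\le-K$. As in combinatorial reciprocity theorems [St1], we evaluate a counting function at negative arguments.

Group the words in (2) by their sequence $u_1,\dots,u_r$ of nonzero letters. There are finitely many such sequences. Fix one, and put $a_j=|u_j|\ge1$ and $K_j=a_j+\dots+a_r$.

For $j<r$, write the rise at $u_{j+1}$, when it immediately follows $u_j$, as $a_{j+1}-c_j$. This rise lies between $\max(0,a_{j+1}-a_j)$ and $a_{j+1}$, so
$$0\le c_j\le\min(a_j,a_{j+1}).$$

For $n\ge0$, let $g_j(n)$ be the sum of $q^{\omega(w)}$ over the words whose nonzero letters are $u_j,\dots,u_r$, in this order, with the first in position $n$. Put $T_j(n)=\sum_{n'\ge n}g_j(n')$. Our sequence contributes $T_1(0)$ to (2).

We have $g_r(n)=q^{na_r}$ and
$$T_j(n+1)=T_j(n)-g_j(n). \tag{7}$$
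For $j<r$, place $u_j$ in position $n$ of a word counted by $T_{j+1}(n+1)$. This adds $na_j$ to the weight. If $u_{j+1}$ is in position $n+1$, it also subtracts $(n+1)c_j$. Therefore
$$g_j(n)=q^{na_j}\,T_{j+1}(n+1)+q^{na_j}\big(q^{-(n+1)c_j}-1\big)\,g_{j+1}(n+1). \tag{8}$$

By descending induction on $j$, both $g_j(n)$ and $T_j(n)$ are polynomials in $X=q^n$ over $\mathbb Q(q)$, divisible by $X^{a_j}$. For $g_j$ this follows from (8) and $c_j\le a_{j+1}$. Passing from $g_j$ to $T_j$ divides the coefficient of $X^e$ by $1-q^e$.

Use these polynomials to define $g_j(n)$ and $T_j(n)$ for all $n\in\mathbb Z$. Identities (7) and (8) remain valid, because they hold for infinitely many values of $X$.

**Claim.** We have $\deg g_j(n)\le-K_j$ for $n\le-1$, and $\deg T_j(n)\le-K_j$ for $n\le0$.

Since $T_j$ is divisible by $X$, its degree in $q$ tends to $-\infty$ as $n\to-\infty$. By (7), the first assertion for a given $j$ therefore implies the second.

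The first assertion is clear for $j=r$. Assume the Claim for $j+1$, let $n\le-1$, and consider the two terms of (8).

- The first has degree at most $-a_j-K_{j+1}=-K_j$.
- The second vanishes if $n=-1$. If $n\le-2$, then $0\le c_j\le a_j$ shows that it has degree at most $na_j-(n+1)a_j-K_{j+1}=-K_j$.

This proves the Claim. In particular $\deg T_1(0)\le-K$, as required.

### Optimality

For $K\le2$, equality holds for $P_{(0)}=P_{(1)}=1$ and $P_{(2)}=2-q$.

For $K\ge3$, take $\mathbf k=(1^K)=(1,\dots,1)$. Stanley's formula for saturated chains in Young's lattice [St2, §3] states that
$$\sum_{K\ge0}\frac{F_{(1^K)}(q)}{Z(q)}\frac{t^K}{K!}=\exp\Big(\frac t{1-q}+\frac{t^2}{2(1-q^2)}\Big),$$
where the term $K=0$ is $1$. Hence, for the rational function $F_{(1^K)}/Z$,
$$\lim_{q\to\infty}(-q)^K\frac{F_{(1^K)}}Z=\sum_{0\le j\le K/2}(-1)^jN_j,\qquad N_j=\frac{K(K-1)\cdots(K-2j+1)}{2^j\,j!}\in\mathbb Z .$$

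Choose an odd prime $\ell$ dividing $K(K-1)$. It divides $N_1$. It also divides $N_j$ for $j\ge2$, because $j!$ divides the product of the $2j-2\ge j$ consecutive integers $K-2,\dots,K-2j+1$. The limit is therefore congruent to $1$ modulo $\ell$, so it is nonzero. Thus $\deg P_{(1^K)}=\binom K2$. ∎

## 5. Higher rank

For completeness we deduce the higher-rank statements. The reduction to rank one is the one used in [FGLR, §9].

Define $F_{r,\mathbf k}$ like $F_{\mathbf k}$, using the punctual nested Quot scheme of flags of finite-colength submodules of $R^r$. The fixed points of $(\mathbb C^*)^{2+r}$ are $r$-tuples of chains of partitions. Fix $s$ and put $F(\mathbf v)=\sum_{\mathbf k}F_{\mathbf k}\mathbf v^{\mathbf k}$. Then
$$\sum_{\mathbf k}F_{r,\mathbf k}\mathbf v^{\mathbf k}=F(\mathbf v)^r,\qquad\text{so}\qquad\sum_{r,\mathbf k}F_{r,\mathbf k}\mathbf v^{\mathbf k}z^r=\frac1{1-zF(\mathbf v)} .$$

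Thus $F_{r,\mathbf k}/Z^r$ is the sum of the products $\prod_i (F_{\mathbf k_i}/Z)$ over all decompositions $\mathbf k_1+\dots+\mathbf k_r=\mathbf k$. At most $\min(r,\lfloor K/j\rfloor)$ of the vectors $\mathbf k_i$ have sum at least $j$. By Theorem B,
$$\frac{F_{r,\mathbf k}}{Z^r}\cdot\prod_{j=1}^K(1-q^j)^{\min(r,\lfloor K/j\rfloor)}\in\mathbb Z[q].$$
This gives [FGLR, Theorem C].

Finally, put $Q(z)=1/(1-zZ)$ and $G=F(\mathbf v)/Z$. The differential-operator identity derived in the proof of [FGLR, Theorem D] is Taylor's formula:
$$\frac1{1-zF(\mathbf v)}=Q(zG)=\sum_{j\ge0}\frac{(G-1)^j}{j!}\,z^j\,Q^{(j)}(z).$$
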